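\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\ADR}{\mathrm{AD}_{\mathbb{R}}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\res}{\!\upharpoonright\!}

\begin{document}

\title{Strong Turing determinacy: on models below $\ADR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZF+DC that strong Turing determinacy is equivalent to $\AD$, and to $\AD^+$, unless there is an inner model of $\ADR$ containing the reals. The equivalence was previously known in $L(\R)$.
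\end{abstract}

\section{Introduction}

Martin \cite{martin} derived two principles about the Turing degrees from the Axiom of Determinacy. \emph{Turing determinacy} (TD) says that every cofinal set of degrees contains a cone. \emph{Strong Turing determinacy} (sTD) says that every cofinal set of reals contains the branches of a pointed perfect tree. Neither mentions games, and it has been open for over fifty years whether $\AD$ can be recovered from them. The prevailing conjecture is that TD already implies $\AD$ (cf.\ \cite{woodin}). The evidence includes:
\begin{enumerate}
\item (Analytic sets, Harrington \cite{harrington}) Turing determinacy for $\Sigma^1_1$ sets implies $\Sigma^1_1$-determinacy.
\item (The minimal model, Woodin; see also Cody \cite{cody}) TD and $\mathrm{DC}_{\R}$ imply that $L(\R)\models\AD$.
\item (Suslin sets, Woodin \cite{woodin}) TD and $\mathrm{DC}_{\R}$ imply that every Suslin set is determined.
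\item (Regularity, Woodin; see Peng--Wu--Yu \cite{pwy}) sTD implies that every set of reals is measurable and has the Baire and perfect set properties.
\end{enumerate}
We consider the conjecture for the strong form. Our base theory is ZF+DC throughout.

\begin{question}\label{q:main}
Does sTD imply $\AD$?
\end{question}

The determinacy results above concern sets that come with a tree or with a place in a constructibility hierarchy. Question~\ref{q:main} concerns an arbitrary set of reals. Producing larger inner models of $\AD$ does not by itself answer it, because without Wadge's lemma a given set need not be comparable with the sets of those models. We give a positive answer in every universe below $\ADR$.

\begin{theorem}\label{thm:main}
Assume sTD. Then either $\AD^+$ holds, or for every countable ordinal $\alpha$ there is $B\subseteq\R$ such that $L(B,\R)\models\AD^+ +\theta_\alpha<\Theta$. In particular, if no inner model of $\ADR$ contains all the reals, then sTD, $\AD$ and $\AD^+$ are equivalent.
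\end{theorem}

The main step needs no smallness assumption.

\begin{theorem}\label{thm:top}
Assume sTD. Suppose that some inductive-like pointclass with the scale property contains a set whose complement is not Suslin. Then $\AD^+$ holds.
\end{theorem}

These results fall short of the full conjecture in two ways. We assume sTD rather than TD, and we do not prove $\AD$ in the second alternative of Theorem~\ref{thm:main}. An exception of the same kind occurs in Woodin's theorem that $\AD+\neg\AD^+$ yields an inner model of $\ADR$ (cf.\ \cite{larson}). An outright proof of $\AD^+$ from sTD would also show that $\AD$ implies $\AD^+$.

We use a weak form of the stability notion of Zhu \cite{zhu}. Following Kechris--Woodin \cite{kw}, a countable Turing ideal is \emph{non-determined} for a game if each strategy in the ideal loses a run in the ideal. Zhu considers reals that lie in no such ideal, assigns them ordinal ranks, and extracts a winning strategy from a real of least rank. Our argument has three steps, which apply to a set for which no definition is given.
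\begin{enumerate}
\item (Stability) Under sTD only principal ideals matter. If cofinally many of them fail to be non-determined, then the game is determined (Lemma~\ref{lem:local}).
\item (Least rank) We rank the trace of the set on a principal ideal in an admissible set over a tree, and minimize within each degree. A pointed tree of minimizers makes the trace definable from the degree and an ordinal (Lemma~\ref{lem:transfer}). The diagonal game that ends this argument comes from \cite{kw,ks}.
\item (Sets without a rank) If the traces of a set escape the admissible sets, then it parametrizes all the sets whose traces do not (Lemma~\ref{lem:onto}). This replaces Wadge's lemma.
\end{enumerate}
The third step follows the use of the Posner--Robinson theorem by Slaman--Steel \cite{ss}, and its coding device is due to Friedman and Hathaway \cite{fh}. The parametrization yields a new scale through the theory of envelopes of Martin and Wilson \cite{wilson}, in the form used by Trang--Wilson \cite{tw}.

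The reader is assumed to know scales, the periodicity theorems and admissible sets. Section~\ref{sec:prelim} states the results that we use as black boxes. Section~\ref{sec:main} proves Theorems~\ref{thm:top} and~\ref{thm:main}, in that order.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Pointed trees}

We put $\R=\omega^\omega$ and code finite tuples of integers and reals by reals. $\Phi^x_e$ is the $e$-th partial function recursive in $x$. A set $X$ is \emph{cofinal} iff every real is recursive in a member of $X$. A \emph{pointed tree} is a perfect tree $Z\subseteq 2^{<\omega}$ such that $Z\le_T x$ for all $x\in[Z]$. Thus sTD says that every cofinal $X\subseteq2^\omega$ includes $[Z]$ for some pointed tree $Z$. From now on we assume sTD.

If a countable union is cofinal, then so is one of its terms. Hence any function from a cofinal subset of $2^\omega$ to $\omega$ is constant on the branches of a pointed tree. The branches of a pointed tree $Z$ meet every degree above $Z$. So the cones generate a countably complete ultrafilter on the degrees. Its image under $x\mapsto\omega_1^x$ is a nonprincipal countably complete ultrafilter on $\omega_1$. Consequently every wellorderable set of reals is countable.

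\begin{theorem}[Woodin \cite{woodin}]\label{thm:suslin}
Assume TD. Then every Suslin set is determined.
\end{theorem}

\subsection{Inductive-like pointclasses}\label{sec:ind}

Our notation for scales follows \cite{mos}. In particular, $\le_n^*$ and $<_n^*$ compare the $n$-th norms, with points outside the set counted as having norm $\infty$. A \emph{self-justifying system} is a countable family of sets of reals, closed under complements, in which each member has a scale whose prewellorderings all belong to the family. A countable union of such systems is again one.

A pointclass $\Gamma$ is \emph{inductive-like} iff it is adequate, $\omega$-parametrized, closed under number and real quantifiers, and has the prewellordering property. We write $\bG$ for its boldface version, $\check\bG$ for the dual of $\bG$, and $\bD=\bG\cap\check\bG$. Let $\kappa$ be the supremum of the lengths of the $\bD$ prewellorderings. Then $\operatorname{cf}(\kappa)>\omega$. The \emph{companion} of $\Gamma$ is an admissible structure $\mathfrak M$ of height $\kappa$ with $\R\in\mathfrak M$, such that a set of reals is in $\Gamma(x)$ iff it is $\Sigma_1$ over $\mathfrak M$ from $\R$ and $x$ (cf.\ \cite{eias,wilson}).

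Let $C_\Gamma(x)$ be the set of subsets of $\omega$ that are $\Delta_1$ over $\mathfrak M$ from $\R$, $x$ and ordinals. It is a wellorderable $\Gamma(x)$ set, hence countable. A set $A\subseteq\R$ is in the \emph{envelope} $\Env(\Gamma)$ iff there is a real $z$ such that, on each countable set of reals, $A$ agrees with some set that is $\Delta_1$ over $\mathfrak M$ from $\R$, $z$ and ordinals.

\begin{theorem}[Wilson \cite{wilsonthesis,wilson}; see also \cite{tw}]\label{thm:wilson}
Suppose that $\Gamma$ is inductive-like with the scale property and that every $\bD$ set is determined. If there is a fine countably complete ultrafilter on $\mathcal P_{\omega_1}(\Env(\Gamma))$, then a universal $\Gamma$ set belongs to a self-justifying system.
\end{theorem}

\subsection{Models of $\AD^+$}

Let $\{A_n:n<\omega\}$ be a self-justifying system. Let $r$ be a real that records, for each $n$, an index of the complement of $A_n$ and indices of the prewellorderings of a scale on $A_n$. We call
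\[
B=\{\langle0\rangle^\frown r\}\cup\{\langle n+1\rangle^\frown x: x\in A_n\}
\]
a \emph{system code}. Both $B$ and its complement have scales definable over $(\HC,\in,B)$ without parameters. We use the next two theorems in their standard relativizations to such a set.

\begin{theorem}[Kechris--Woodin \cite{kw}]\label{thm:kw}
Assume that every Suslin set is determined. If $B$ is a system code, then $L(B,\R)\models\AD^+$.
\end{theorem}

The underlying analysis of scales is Steel's \cite{steel}. For that analysis over a self-scaled set, see \cite{st}.

Under $\AD$, $w(A)$ denotes the Wadge rank of $A$, where a set and its complement have the same rank. The Solovay sequence is defined as follows. $\theta_0$ is the supremum of the ranks of the sets that are ordinal definable from a real. If $\theta_\alpha<\Theta$, then $\theta_{\alpha+1}$ is the supremum of the ranks of the sets that are ordinal definable from a real and a set of rank $\theta_\alpha$. At limits we take suprema.

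\begin{theorem}[Steel, Woodin; cf.\ \cite{larson,dmt}]\label{thm:adplus}
\leavevmode
\begin{enumerate}
\item If $\AD$ holds and there is a largest Suslin cardinal, then $\AD^+$ holds.
\item Suppose $D\subseteq\R$, $N=L(D,\R)\models\AD^+$, and $B\in N$ is a system code. Then in $N$, the pointclass $\Sigma^2_1(B)$ is inductive-like with the scale property, and it contains the relation $\{(x,y)\in\R^2:y\in\OD_{B,x}\}$.
\item If such an $N$ satisfies $\theta_\omega<\Theta$, then the inner model generated by $\R$ and the sets of $N$ of Wadge rank below $\theta_\omega$ satisfies $\ADR$.
\end{enumerate}
\end{theorem}

\section{The equivalence of sTD and $\AD$}\label{sec:main}

\begin{definition}
Suppose $A\subseteq\R$ and $x\in\R$. The \emph{trace} of $A$ at $x$ is
\[
\tr(A,x)=\{e:\Phi^x_e\text{ is total and }\Phi_e^x\in A\}.
\]
We say that $x$ is \emph{weakly $A$-stable} iff one of the players in the game $G(A)$ has a strategy $\sigma\le_Tx$ which wins every run that is consistent with $\sigma$ and recursive in $x$.
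\end{definition}

If $x\le_Ty$, then $\tr(A,x)\le_m\tr(A,y)$. Weak $A$-stability of $x$ depends only on the degree of $x$ and on $A\cap\{u:u\le_Tx\}$.

\begin{lemma}\label{lem:local}
If the weakly $A$-stable reals are cofinal, then $A$ is determined.
\end{lemma}
\begin{proof}
There are a pointed tree $Z$, an index $e$ and a player such that, for every $x\in[Z]$, $\Phi^x_e$ is a strategy for that player witnessing that $x$ is weakly $A$-stable. Suppose the player is I. We describe a strategy for I which builds nodes
\[
\emptyset=s_0\subseteq t_0\subsetneq s_1\subseteq t_1\subsetneq\cdots
\]
of $Z$ on the side. Round $n$ starts from a position $p$ and has two steps.
\begin{enumerate}
\item Let $t_n$ be the first extension of $s_n$ in $Z$, in a fixed recursive listing of strings, such that $\Phi_e^{t_n}(p)$ converges within $|t_n|$ steps. It exists because $s_n$ extends to a branch of $Z$. Player I plays $\Phi_e^{t_n}(p)$.
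\item Suppose II answers $k$. Obtain $s_{n+1}$ from $t_n$ by turning right at the next $k$ splitting nodes of $Z$ and left at the following one.
\end{enumerate}
Let $u$ be any resulting run, and let $x=\bigcup_ns_n\in[Z]$. By step 1, $u$ is consistent with $\Phi_e^x$. From $p$ and $s_n$, the oracle $Z$ computes $t_n$ and the move of I, and then $x\oplus Z$ computes $k$ and $s_{n+1}$. Hence $u\le_Tx\oplus Z\le_Tx$, so I wins $u$. If the player is II, interchange the two steps.
\end{proof}

Until Theorem~\ref{thm:dichotomy}, fix an inductive-like pointclass $\Gamma$ with the scale property, and let $\kappa$ and $\mathfrak M$ be as in Section~\ref{sec:ind}. Every $\bG$ set is Suslin, hence determined by Theorem~\ref{thm:suslin}. Let $T$ be the tree on $\omega\times\kappa$ of a regular $\Gamma$-scale on a universal $\Gamma$ set. It is $\Delta_1$ over $\mathfrak M$, so $L_\kappa[T,x]$ is admissible relative to $T$ for every real $x$. Let $r_\xi(x)$ be the $\xi$-th element of $L_\kappa[T,x]$ in its canonical wellordering. The function $(\xi,x)\mapsto r_\xi(x)$ is $\Sigma_1$ over $\mathfrak M$.

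\begin{definition}
$C(x)=\mathcal P(\omega)\cap L_\kappa[T,x]$, and
\[
\mathcal E=\{A\subseteq\R:\tr(A,x)\in C(x)\text{ for a cone of }x\}.
\]
\end{definition}

The set $C(x)$ is countable, is closed under Turing reducibility, and depends only on the degree of $x$.

\begin{lemma}\label{lem:env}
$\Env(\Gamma)\subseteq\mathcal E$.
\end{lemma}
\begin{proof}
Let $z$ witness $A\in\Env(\Gamma)$ and let $x\ge_Tz$. Approximating $A$ on $\{u:u\le_Tx\}$ shows that $\tr(A,x)\in C_\Gamma(x)$. The set $C_\Gamma(x)$ is the projection of a tree $T'$ obtained from $T$ by fixing $x$ and an integer. As $\operatorname{cf}(\kappa)>\omega$, we have $\tr(A,x)\in p[T'\res\beta]$ for some $\beta<\kappa$. The tree $T'\res\beta$ belongs to $L_\kappa[T,x]$ and has countable projection. By the perfect set theorem for admissible sets \cite{barwise}, this projection is included in $L_\kappa[T,x]$.
\end{proof}

\begin{lemma}\label{lem:transfer}
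Every set in $\mathcal E$ is determined.
\end{lemma}
\begin{proof}
Suppose $A\in\mathcal E$ is not determined. By Lemma~\ref{lem:local}, there is a real $z$ such that every $x\ge_Tz$ fails to be weakly $A$-stable and satisfies $\tr(A,x)\in C(x)$. For such $x\in2^\omega$, define $\rho(x)<\kappa$ by
\[
\tr(A,x)=r_{\rho(x)}(x).
\]
Call $x$ \emph{minimal} iff $\rho(x)\le\rho(x')$ for all $x'\in2^\omega$ with $x'\equiv_Tx$. Every degree above $z$ contains a minimal real. Fix a pointed tree $Z$ whose branches are all minimal.

Let $y\ge_TZ$. Say that $\xi<\kappa$ \emph{fits} $y$ iff there is $P\subseteq\{u:u\le_Ty\}$ such that
\begin{enumerate}
\item $\tr(P,x)=r_\xi(x)$ for every $x\in[Z]$ with $x\equiv_Ty$;
\item $y$ is not weakly $P$-stable.
\end{enumerate}
Since $[Z]$ meets the degree of $y$, clause 1 determines $P$ from $\xi$. Some ordinal fits $y$: by minimality, $\rho$ takes a single value on the branches of $Z$ of that degree, and this value fits with $P=A\cap\{u:u\le_Ty\}$. Let $P_y$ be the set given by the least ordinal that fits $y$. It depends only on the degree of $y$.

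The set $P$ in clauses 1--2 is coded by a real, and all other quantifiers there range over $\R$ or $\omega$. So ``$\xi$ fits $y$'' is $\Delta_1$ over $\mathfrak M$ from $\R$ and $Z$. Since a least fitting ordinal always exists, the relation ``$y\ge_TZ$ and $u\in P_y$'' is also $\Delta_1$. Thus it is in $\bD$.

Consider the game in which I produces reals $a,a'$ and II produces reals $b,b'$, one digit of each per round. Player I wins iff
\[
a\oplus b\in P_y,\qquad\text{where }y=a\oplus a'\oplus b\oplus b'\oplus Z.
\]
The payoff is in $\bD$, so the game is determined. Suppose $\sigma$ is a winning strategy for I, and put $x=\sigma\oplus Z$. If II plays a code of $\sigma$ as $b'$, then $\sigma$ induces a strategy $\bar\sigma\le_Tx$ which produces $a$ in response to $b$. As $x$ is not weakly $P_x$-stable, some run $a\oplus b\le_Tx$ is consistent with $\bar\sigma$ and lies outside $P_x$. In the corresponding full run, $y\equiv_Tx$. So $P_y=P_x$ and I loses, a contradiction. A winning strategy for II is refuted in the same way.
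\end{proof}

We turn to the sets outside $\mathcal E$.

\begin{lemma}\label{lem:help}
Suppose $a\subseteq\omega$ and $a\notin C(x)$. Then there is $y\ge_Tx$ such that every member of $C(y)$ is recursive in $(a\oplus y)''$.
\end{lemma}
\begin{proof}
Put $W=L_\kappa[T,x]$. Replace $a$ by the set of codes of the initial segments of its characteristic function. Then $a$ is infinite and is recursive in each of its infinite subsets. So no infinite subset of $a$ is in $W$.

Let $\mathbb H$ be the set of trees $p\subseteq\omega^{<\omega}$ in $W$ which have a stem such that every node extending or equal to the stem has cofinitely many immediate successors. Order $\mathbb H$ by inclusion. Since $C(x)$ is countable and $\operatorname{cf}(\kappa)>\omega$, the set $\mathbb H$ is countable and belongs to $W$. The following claim is the rank argument of \cite{fh}.

\begin{claim}\label{claim:avoid}
Suppose $D\in W$ is dense open in $\mathbb H$ and $p\in\mathbb H$. Then there is $q\subseteq p$ in $D$ whose stem extends that of $p$ only by numbers outside $a$.
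\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:avoid}]
We rank the nodes $s\in p$ at or above the stem. Give $s$ rank $0$ iff it is the stem of a member of $D$. Otherwise its rank is the least $\gamma$ such that infinitely many $s^\frown\langle k\rangle\in p$ have rank below $\gamma$, if there is one. This recursion has its parameters in $W$ and closes at a countable ordinal, which is below $\kappa$. So the rank function is in $W$.

Every node is ranked. Indeed, an unranked node has cofinitely many unranked immediate successors. The paths above it through unranked nodes would then form a condition with no extension in $D$.

If $s$ has positive rank, the set of $k$ for which $s^\frown\langle k\rangle$ has smaller rank is infinite and lies in $W$. So it has an element outside $a$. Starting at the stem and choosing such elements, we reach a node $t$ of rank $0$ in finitely many steps. Take $q'\in D$ with stem $t$, and put $q=q'\cap p$.
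\end{proof}

The subsets of $\omega\times\mathbb H$ in $W$ form a wellorderable family of subsets of a countable set, so they can be listed as $(\tau_j)_{j<\omega}$. Likewise list $\mathbb H$ as $(p_i)_{i<\omega}$ and the dense open sets in $W$ as $(D_n)_{n<\omega}$. Let $v\in2^\omega$ code $(p_i)_{i<\omega}$ and $\{(j,m,i):(m,p_i)\in\tau_j\}$. Split $a$ into two infinite sets $a_0,a_1\le_Ta$.

Build a descending sequence of conditions, starting from $\omega^{<\omega}$. At stage $n$, first enter $D_n$ as in Claim~\ref{claim:avoid}, and then extend the stem by one element of $a_{v(n)}$. Let $c$ be the union of the stems. The sequence generates a $W$-generic filter $G$, and by genericity $G=\{p\in\mathbb H:c\in[p]\}$. The entries of $c$ that lie in $a$ are exactly the coding entries, so $v\le_Ta\oplus c$.

Put $y=x\oplus c$. As $W[G]$ is admissible relative to $T$, we have $C(y)\subseteq W[G]$. The forcing relation for atomic formulas is $\Delta_1$ over $W$. So every subset of $\omega$ in $W[G]$ has the form
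\[
\{m:\exists i\ ((m,p_i)\in\tau_j\wedge c\in[p_i])\}
\]
for some $j$. Such a set is $\Sigma^0_2(v\oplus c)$, hence recursive in $(a\oplus y)''$.
\end{proof}

\begin{lemma}\label{lem:onto}
If $\mathcal E\ne\mathcal P(\R)$, then $\mathcal E$ is a surjective image of $\R$.
\end{lemma}
\begin{proof}
Fix $A\notin\mathcal E$ and put $J(y)=(\tr(A,y)\oplus y)''$. The statement $\tr(A,x)\in C(x)$ depends only on the degree of $x$, so it fails on a cone. For $x$ in this cone, apply Lemma~\ref{lem:help} to $a=\tr(A,x)$. The resulting $y\ge_Tx$ satisfies $a\le_m\tr(A,y)$. Hence there are cofinally many $y\in2^\omega$ such that every member of $C(y)$ is recursive in $J(y)$.

Now let $B\in\mathcal E$. Then $\tr(B,y)\le_TJ(y)$ for cofinally many $y$. So there are a pointed tree $Z$ and an index $i$ such that $\Phi_i^{J(y)}$ is the characteristic function of $\tr(B,y)$ for all $y\in[Z]$. As $[Z]$ is cofinal,
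\[
u\in B\ \leftrightarrow\ \exists y\in[Z]\ \exists e\ \big(\Phi_e^y=u\wedge\Phi_i^{J(y)}(e)=1\big).
\]
Thus $B$ is determined by the pair $(Z,i)$, which is coded by a real.
\end{proof}

The preceding lemmas combine into a dichotomy.

\begin{theorem}\label{thm:dichotomy}
Assume sTD, and let $\Gamma$ be inductive-like with the scale property. Then one of the following holds.
\begin{enumerate}
\item $\AD^+$ holds, and the Suslin sets are exactly the $\bG$ sets.
\item A universal $\Gamma$ set belongs to a self-justifying system.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $\mathcal E\neq\mathcal P(\R)$. By Lemmas~\ref{lem:env} and~\ref{lem:onto}, there is a surjection $f:\R\to\Env(\Gamma)$. The image of the cone ultrafilter under $x\mapsto\{f(u):u\le_Tx\}$ is fine and countably complete. Theorem~\ref{thm:wilson} gives alternative 2.

Suppose $\mathcal E=\mathcal P(\R)$. Then $\AD$ holds by Lemma~\ref{lem:transfer}. The relation
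\[
R=\{(x,a):a\subseteq\omega\wedge a\notin C(x)\}
\]
is in $\check\bG$ and has nonempty sections. If $R$ were Suslin, it would be uniformized by a function $F$. The set $A=\{\langle n\rangle^\frown x:n\in F(x)\}$ would then satisfy $F(x)\le_m\tr(A,x)$ for all $x$, so $A\notin\mathcal E$. Therefore $R$ is not Suslin.

By Wadge's lemma, $R$ is a continuous preimage of every set outside $\bG$. So every Suslin set is in $\bG$. The least $\mu$ for which a universal $\Gamma$ set is $\mu$-Suslin is then the largest Suslin cardinal, and $\AD^+$ follows from Theorem~\ref{thm:adplus}(1).
\end{proof}

In alternative 2 every $\check\bG$ set is Suslin. This proves Theorem~\ref{thm:top}.

\medskip

For Theorem~\ref{thm:main}, assume from now on that $\AD^+$ fails. Then alternative 2 always holds.

\begin{definition}
A \emph{good model} is a model $L(B,\R)$, where $B$ is a system code. $\Omega$ is the collection of sets of reals that belong to good models.
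\end{definition}

Good models exist, since $\{\emptyset,\R\}$ is a self-justifying system. They satisfy $\AD^+$ by Theorems~\ref{thm:suslin} and~\ref{thm:kw}. Taking the union of the systems shows that any countably many good models are included in a single one. So Wadge's lemma holds in $\Omega$, all good models agree on Wadge ranks, and $\Omega$ is closed under countable joins. Put $\lambda=\{w(A):A\in\Omega\}$. The sets of reals of a good model $N$ are the members of $\Omega$ of rank below $\Theta^N$.

\begin{lemma}\label{lem:notop}
$\Theta^N<\lambda$ for every good model $N$.
\end{lemma}
\begin{proof}
Let $N=L(B,\R)$ with $B$ a system code. By Theorems~\ref{thm:adplus}(2) and~\ref{thm:dichotomy}, a universal $\Sigma^2_1(B)^N$ set belongs to a self-justifying system. Let $B'$ be a code of this system. If $B'\in N$, then the relation ``$y\notin\OD_{B,x}$'' of $N$ is Suslin in $N$, so some $F\in N$ uniformizes it. But $F$ is $\OD_{B,z}$ in $N$ for some real $z$, and then so is $F(z)$. Hence $B'\in\Omega\setminus N$.
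\end{proof}

Fix a system code $B$. Let $\Gamma_B$ be the pointclass of sets of the form
\[
\{x:\exists A\in\Omega\ (\HC,\in,A,B)\models\varphi(x)\}.
\]
It is adequate and closed under number quantifiers and $\exists^{\R}$. Let $\upsilon(e,x)$ say that $A$ codes a set $A_0$ together with the satisfaction relation of $(\HC,\in,A_0,B)$, and that the $e$-th formula holds of $x$ there. For $\alpha\le\lambda$, put
\[
U^\alpha=\{(e,x):\exists A\in\Omega\ (w(A)<\alpha\wedge(\HC,\in,A,B)\models\upsilon(e,x))\}.
\]
Then $U=U^\lambda$ is universal for $\Gamma_B$. If $N$ is a good model containing $B$, then $U^{\Theta^N}$ is universal for $\Sigma^2_1(B)^N$.

\begin{lemma}\label{lem:scale}
$\Gamma_B$ has the scale property.
\end{lemma}
\begin{proof}
Call $\alpha<\lambda$ \emph{scaled} iff there are $e_0,e_1$ such that the sections $U^\alpha_{e_0}$ and $U^\alpha_{e_1}$, read as sets of triples $(n,u,v)$, are the relations $u\le_n^*v$ and $u<^*_nv$ of a scale on $U^\alpha$. Let $(\psi_n^\alpha)_{n<\omega}$ be the regular scale given by the least such pair, and write $\le_n^\alpha$, $<_n^\alpha$ for these relations. By Lemma~\ref{lem:notop} and Theorem~\ref{thm:adplus}(2), $\Theta^N$ is scaled for every good model $N$ containing $B$. So the scaled ordinals are cofinal in $\lambda$.

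For $u\in U$, let $\alpha(u)$ be the least scaled $\alpha$ with $u\in U^\alpha$, and put
\[
\psi_n(u)=\big\langle\alpha(u),\psi_n^{\alpha(u)}(u)\big\rangle,
\]
with pairs ordered lexicographically. Suppose $u_k\to u$ and, for each $n$, $\psi_n(u_k)$ is eventually $\langle\alpha,\beta_n\rangle$. Then $u\in U^\alpha$ and $\psi_n^\alpha(u)\le\beta_n$. Whether $\alpha(u)<\alpha$ or $\alpha(u)=\alpha$, we get $\psi_n(u)\le\langle\alpha,\beta_n\rangle$. So $(\psi_n)_{n<\omega}$ is a scale on $U$.

For this scale, $u\le_n^*v$ holds iff there is a scaled $\alpha$ such that
\begin{equation}\label{eq:cmp}
u\le^\alpha_nv\quad\text{and}\quad u,v\notin U^\beta\text{ for every scaled }\beta<\alpha.
\end{equation}
The same holds for $<_n^*$, with $<_n^\alpha$ in place of $\le_n^\alpha$. If $D\in\Omega$ has rank $\alpha$, then the sets of smaller rank are continuous preimages of $D$, and the comparison of their ranks is projective in $D$. So ``$w(D)$ is scaled and satisfies (\ref{eq:cmp})'' is expressed over $(\HC,\in,D,B)$ by one formula, independent of $D$. Quantifying over $D\in\Omega$ puts both relations in $\Gamma_B$.
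\end{proof}

\begin{lemma}\label{lem:sjs}
$U$ belongs to a self-justifying system.
\end{lemma}
\begin{proof}
Suppose first that whenever $(e,x,y)\in U$ for all $y$, the ordinals $\alpha(e,x,y)$, $y\in\R$, are bounded in $\lambda$. Then
\[
\forall y\ (e,x,y)\in U\ \leftrightarrow\ \exists D\in\Omega\ \forall y\ (e,x,y)\in U^{w(D)}.
\]
So $\Gamma_B$ is closed under $\forall^{\R}$. By Lemma~\ref{lem:scale} it is inductive-like with the scale property, and Theorem~\ref{thm:dichotomy} applies. Closing the resulting system under recursive preimages, we may assume that it contains $U$.

Otherwise, fix $e,x$ such that $(e,x,y)\in U$ for all $y$ and these ordinals are unbounded in $\lambda$. Then
\[
u\notin U\ \leftrightarrow\ \forall y\ \big((e,x,y)<^*_0u\big),
\]
so $\check\bG_B\subseteq\forall^{\R}\bG_B$. Put $\bL_0=\bG_B$, $\bL_{2k+1}=\forall^{\R}\bL_{2k}$ and $\bL_{2k+2}=\exists^{\R}\bL_{2k+1}$. By induction, $\check\bL_k\subseteq\bL_{k+1}$. Also by induction, each $\bL_k$ has the scale property. This follows from the propagation theorems of \cite[6C]{mos}, because the determinacy required at each step is that of sets already known to be Suslin. Thus $\bigcup_k\bL_k$ is closed under complements, and each member has a scale with prewellorderings in $\bigcup_k\bL_k$. Close $\{U\}$ under these two operations, using DC.
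\end{proof}

\begin{lemma}\label{lem:step}
For every system code $B$ there is a system code $B'$ such that $B\in L(B',\R)$ and, in every good model containing $B'$, the set $B'$ is not ordinal definable from $B$ and a real.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sjs}, let $B'$ code a system that contains $U$ and includes the system coded by $B$. Let $N$ be a good model containing $B'$, and put $\alpha=\Theta^N$. Since $\alpha$ is scaled, $U^\alpha=\{u\in U:\alpha(u)\le\alpha\}$. So either $U^\alpha=U$, or $U^\alpha=\{u:u<_0^*v\}$, where $v\in U\setminus U^\alpha$ has least $\psi_0$-value. In both cases $U^\alpha$ is a continuous preimage of $U$.

By Theorem~\ref{thm:adplus}(2), the relation ``$y\notin\OD_{B,x}$'' of $N$ is therefore a continuous preimage of the complement of $U$. It has a scale projective in $B'$, and hence a uniformizing function $F$ projective in $B'$. If $B'$ were ordinal definable in $N$ from $B$ and a real, then $F$ would be $\OD_{B,z}$ in $N$ for some real $z$. So would $F(z)$, a contradiction.
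\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We are assuming that $\AD^+$ fails. We show by induction on $\alpha<\omega_1$ that there is a system code $B_\alpha$ such that every good model containing it satisfies $\theta_\alpha\le w(B_\alpha)$.

For $\alpha=0$, apply Lemma~\ref{lem:step} to any system code. The resulting set is not ordinal definable from a real, so its rank is at least $\theta_0$. Given $B_\alpha$, let $B_{\alpha+1}=B_\alpha'$ be as in Lemma~\ref{lem:step}. In a good model containing $B_{\alpha+1}$, every set of rank below $\theta_{\alpha+1}$ is ordinal definable from $B_\alpha$ and a real. So $w(B_{\alpha+1})\ge\theta_{\alpha+1}$. At a limit $\alpha$, choose $B_\beta$ for $\beta<\alpha$ by countable choice, and let $B$ code the union of their systems. Then let $B_\alpha=B'$ be as in Lemma~\ref{lem:step}. Each $B_\beta$ is definable from $B$ and a real, so $w(B_\beta)<w(B_\alpha)$.

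Thus $L(B_\alpha,\R)\models\AD^++\theta_\alpha<\Theta$ for every countable $\alpha$. For $\alpha=\omega$, Theorem~\ref{thm:adplus}(3) gives an inner model of $\ADR$ containing the reals. If there is no such model, then sTD implies $\AD^+$. Finally, $\AD^+$ implies $\AD$, and $\AD$ implies sTD by Martin's argument.
\end{proof}

Pointed trees were used in three places: to fix the index of a strategy in Lemma~\ref{lem:local}, to collect reals of least rank in Lemma~\ref{lem:transfer}, and to fix the index of a reduction in Lemma~\ref{lem:onto}. The rest of the proof needs only TD. The induction stops where it does because Lemma~\ref{lem:scale} selects its scales from the single parameter $B$. Once the Solovay sequence of $\Omega$ has length of uncountable cofinality, no one member of $\Omega$ serves as a parameter for cofinally many levels. Question~\ref{q:main} remains open in that case.

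\end{document}
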